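\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]
  {\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}
  {\end{repinner}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\SL}{SL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
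\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{Amenability of cocompact and normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which closed subgroups of an amenable Polish group are amenable. By a theorem of Pestov this holds for subgroups that are both cocompact and normal. We show that neither hypothesis suffices alone. For cocompact subgroups we introduce \emph{finitely absorbing} groups and prove that they are exactly the quotients of point stabilizers in transitive actions of approximately finite Polish groups on the Cantor space. For normal subgroups we construct an extremely amenable Polish group whose closed commutator subgroup is not amenable. As an application we answer a question of Pestov and Schneider: an amenable Polish group need not be amenable in the sense of Malliavin and Malliavin.
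\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A topological group is \emph{amenable} if each of its continuous actions on a nonempty compact space preserves a regular Borel probability measure. It is classical that closed subgroups of amenable locally compact groups are amenable. For Polish groups this fails, since the amenable group $S_\infty$ contains a discrete copy of the free group $\F_2$ (see the survey \cite{GH}). One would therefore like to know which assumptions on the position of a subgroup $H \leq G$ restore the classical statement. This problem arises in the study of path and loop groups \cite{Pestov2020,Pestov2023} and is the subject of recent work of Pestov and Schneider \cite{PS} and of Alekseev, Ando, Schneider, and Thom \cite{AAST}.

Two natural assumptions are that $H$ is normal and that $H$ is \emph{cocompact}, i.e., $G/H$ is compact. Pestov \cite[Theorem 5.1]{Pestov2023} proved that a subgroup of an amenable Polish group which satisfies both is amenable. Pestov and Schneider \cite[Corollary 1.2]{PS} proved that cocompactness is enough if the left and right uniformities of $G$ agree. They also showed that the related property of skew-amenability always passes to cocompact subgroups \cite[Theorem 1.4]{PS}. These results leave open whether either assumption in Pestov's theorem can be removed. In this paper we show that neither can. Our first main result concerns cocompact subgroups.

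\begin{reptheorem}{Thm:Cocompact}
There exist an amenable Polish group $G$ and a closed subgroup $H \leq G$ such that $G/H$ is homeomorphic to the Cantor space and $H$ is not amenable. Moreover, $G$ can be taken to be approximately finite.
\end{reptheorem}

Here $G$ is \emph{approximately finite} if it has an increasing sequence of finite subgroups with dense union. We deduce the theorem from a characterization. Call a topological group $K$ \emph{finitely absorbing} if for every finite $E \subseteq K$ and every identity neighbourhood $U$ there is a nonempty finite $S \subseteq K$ with $ES \subseteq US$.

\begin{reptheorem}{Thm:Stabilizers}
A Polish group $K$ is finitely absorbing if and only if it is a quotient of a point stabilizer in some continuous transitive action of an approximately finite Polish group on the Cantor space.
\end{reptheorem}

A finitely absorbing discrete group is locally finite, so one cannot take $K = \F_2$. However, the group $L^0(\F_2)$ of measurable maps into $\F_2$ is finitely absorbing (see Proposition \ref{Prop:L0}) and is not amenable.

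Our second main result concerns normal subgroups. It shows that amenability can be lost even when the quotient is abelian and the ambient group has a fixed point in every flow.

\begin{reptheorem}{Thm:Normal}
There exists an extremely amenable Polish group $G$ whose closed commutator subgroup $\overline{[G,G]}$ is not amenable.
\end{reptheorem}

The main step is Theorem \ref{Thm:Gauge}. For a contractible Lie group $K$ we take a group of $K$-valued functions on $\ell^\infty$ and adjoin the translations by vectors in $c_0$. The resulting Polish group is amenable whether or not $K$ is.

We apply this to a stronger form of amenability which originates in the work of M.-P. Malliavin and P. Malliavin on loop groups \cite{MM}. Following \cite{PS}, a topological group is \emph{M--M amenable} if its bounded Borel functions carry a mean which is left invariant under some dense subgroup. For locally compact groups this is equivalent to amenability. Pestov and Schneider separated the two notions by a countable group which is not complete, and asked whether they can be separated by a Polish group \cite[Section 3]{PS}. We answer their question.

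\begin{reptheorem}{Thm:MM}
There exists an extremely amenable Polish group which is not M--M amenable.
\end{reptheorem}

Finally we compare both notions with skew-amenability. It is known that $S_\infty$ is not skew-amenable (see \cite{JS,PS}). In the other direction, it follows from a theorem of Ozawa \cite{Ozawa} that the unitary group of the hyperfinite $\mathrm{II}_1$ factor, with the Banach space weak topology, is skew-amenable and not amenable. That group is not Polish. We give an elementary Polish example, and conclude that among Polish groups the three properties are subject to no relation except that M--M amenability implies amenability (see Theorem \ref{Thm:Independence}).

The group we construct for Theorem \ref{Thm:Cocompact} is not isomorphic to a closed subgroup of $S_\infty$, and we do not know whether there is an example of that kind (see Question \ref{Ques:NonArch}).

\section{Background}

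\subsection{Notation}
All spaces are Hausdorff. For a topological group $G$ we write $1$ for the identity, $\cN_G$ for the family of open neighbourhoods of $1$, and $G'$ for the closure of the commutator subgroup. A \emph{quotient} of a Polish group $G$ is a Polish group onto which $G$ maps by a continuous homomorphism. A \emph{mean} is a positive linear functional taking the value $1$ at the constant function $1$. Our reference for Polish spaces and groups is \cite{Kechris}.

\subsection{Amenability}
A \emph{$G$-flow} is a nonempty compact space with a continuous action of $G$. The group $G$ is \emph{extremely amenable} if every $G$-flow has a fixed point. The regular Borel probability measures on a $G$-flow again form a $G$-flow in the weak$^*$ topology. In particular, a measure which is invariant under a dense subgroup is $G$-invariant. We will use the following standard permanence properties (see \cite[Sections 3 and 4]{GH}). The last one follows from compactness of the space of probability measures.

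\begin{fact}\label{Fact:Perm}
\leavevmode
\begin{enumerate}
\item Compact groups and abelian groups are amenable.
\item Open subgroups and continuous homomorphic images of amenable groups are amenable.
\item If $N$ is a closed normal subgroup of $G$ and both $N$ and $G/N$ are amenable, then $G$ is amenable.
\item If $G$ has a directed family of amenable subgroups with dense union, then $G$ is amenable.
\end{enumerate}
\end{fact}

In particular, approximately finite groups are amenable.

\subsection{Groups of maps}
Let $K$ be a Polish group. If $X$ is a compact metrizable space, then $C(X,K)$ and $\Homeo(X)$ are Polish groups in the topology of uniform convergence, and composition $C(X,K) \times \Homeo(X) \to C(X,K)$ is continuous. We have $f_n \to f$ in $C(X,K)$ if and only if $f_n(x_n) \to f(x)$ whenever $x_n \to x$.

We write $L^0(K)$ for the Polish group of Lebesgue measurable maps $[0,1] \to K$, modulo equality almost everywhere, with pointwise multiplication and the topology of convergence in measure. The maps with finite range are dense in $L^0(K)$. A continuous homomorphism $K_1 \to K_2$ induces a continuous homomorphism $L^0(K_1) \to L^0(K_2)$ by composition.

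\begin{theorem}[\cite{PS2017}]\label{Thm:PS}
Let $K$ be a Polish group. If $K$ is amenable, then $L^0(K)$ is extremely amenable. If $L^0(K)$ is amenable, then $K$ is amenable.
\end{theorem}

\subsection{Sections}
We record three classical results. They are Effros's theorem \cite{Effros}, a case of Michael's zero-dimensional selection theorem \cite{Michael}, and \cite[Theorem 12.17]{Kechris}.

\begin{fact}\label{Fact:Sections}
Let $G$ be a Polish group.
\begin{enumerate}
\item If $G$ acts continuously and transitively on a Polish space $X$ and $x_0 \in X$, then $g \mapsto gx_0$ is open. Hence $G/\Stab(x_0)$ is homeomorphic to $X$.
\item A continuous open surjection from a Polish space onto the Cantor space has a continuous section.
\item If $M \leq G$ is a closed subgroup, then there is a Borel map $s\colon G \to G$ with $s(g) \in Mg$ and $s(hg) = s(g)$ for all $g \in G$ and $h \in M$.
\end{enumerate}
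\end{fact}

\section{Cocompact subgroups}

\begin{defn}
A topological group $K$ is \emph{finitely absorbing} if for every finite $E \subseteq K$ and every $U \in \cN_K$ there is a nonempty finite set $S \subseteq K$ such that $ES \subseteq US$.
\end{defn}

This should be compared with the F{\o}lner criterion of Schneider and Thom \cite{ST}. There one asks that most points of a translate of $S$ be close to \emph{distinct} points of $S$. Here every point must be close to $S$, but no injectivity is required.

\begin{example}
Approximately finite groups are finitely absorbing, as we may take $S$ to be a finite subgroup with $E \subseteq US$. A discrete group is finitely absorbing if and only if it is locally finite. Indeed, if $S$ is finite and $ES \subseteq S$, then $S$ is a union of cosets of the subgroup generated by $E$.
\end{example}

\begin{prop}\label{Prop:L0}
If $K$ is any Polish group, then $L^0(K)$ is finitely absorbing.
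\end{prop}
\begin{proof}
Let $E \subseteq L^0(K)$ be finite and nonempty and let $U$ be an identity neighbourhood. Choose $m$ so that $U$ contains every map which is equal to $1$ outside a set of measure $1/m$. Partition $[0,1]$ into intervals $I_0,\dots,I_{m-1}$ of length $1/m$. Write $E^i$ for the set of products of $i$ elements of $E$, with $E^0 = \set{1}$. Let $S$ be the set of all $f \in L^0(K)$ for which there is a permutation $\rho$ of $\set{0,\dots,m-1}$ such that, for each $j$, the map $f$ agrees on $I_j$ with some element of $E^{\rho(j)}$. This set is finite and nonempty.

Let $h \in E$ and let $f \in S$ be witnessed by $\rho$. Take $j$ with $\rho(j) = m-1$ and define $f'$ to be $1$ on $I_j$ and $hf$ elsewhere. Then $f' \in S$, as witnessed by the permutation $\rho + 1 \pmod m$. Since $hf(f')^{-1}$ is equal to $1$ outside $I_j$, we obtain $hf \in Uf'$.
\end{proof}

\subsection{A criterion for transitivity}
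The groups in this section are defined as closures of countable groups, so we need a way to recognize that a closure acts transitively. The following is a version of the standard back-and-forth criterion for nonmeager orbits (compare \cite[Section 3]{KR}).

\begin{lemma}\label{Lem:Transitive}
Let a Polish group $G$ act continuously on a metrizable space $Z$. Suppose that every orbit is dense and that $z \in \Int(\overline{Uz})$ for all $z \in Z$ and $U \in \cN_G$. Then the action is transitive.
\end{lemma}
\begin{proof}
Fix a compatible complete metric on $G$ and a compatible metric on $Z$. For open $A \subseteq G$ and $z \in Z$ put $[Az] := \Int(\overline{Az})$. If $a \in A$, then the hypothesis applied to $az$ and $Aa^{-1}$ gives $az \in [Az]$.

Let $z,z' \in Z$. We construct open sets $A_n,B_n \subseteq G$ such that
\[
O_n := [A_nz] \cap [B_nz'] \neq \emptyset.
\]
Since orbits are dense we can begin with $A_0 = B_0 = G$. Suppose $A_n$ and $B_n$ are given. As $O_n$ is a nonempty open subset of $\overline{A_nz}$, there is $a_n \in A_n$ with $a_nz \in O_n$. Let $A_{n+1}$ be an open neighbourhood of $a_n$ of diameter less than $2^{-n}$ whose closure lies in $A_n$. The open set $O_n \cap [A_{n+1}z]$ contains $a_nz$ and lies in $\overline{B_nz'}$, so it contains $b_nz'$ for some $b_n \in B_n$. Let $B_{n+1}$ be an open neighbourhood of $b_n$ of diameter less than $2^{-n}$ whose closure lies in $B_n$. Then $b_nz' \in O_{n+1}$.

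By completeness $\bigcap_n A_n = \set{a}$ and $\bigcap_n B_n = \set{b}$ for some $a,b \in G$. The sets $\overline{A_nz}$ and $\overline{B_nz'}$ contain $az$ and $bz'$ respectively, they intersect, and their diameters tend to $0$ by continuity of the action. Therefore $az = bz'$.
\end{proof}

\subsection{Quotients of stabilizers}

\begin{theorem}\label{Thm:Stabilizers}
A Polish group $K$ is finitely absorbing if and only if it is a quotient of a point stabilizer in some continuous transitive action of an approximately finite Polish group on the Cantor space.
\end{theorem}

The forward direction uses the cocycle which a time dependent random walk on $K$ defines on the tail equivalence relation. Such cocycles are familiar from ergodic theory (see \cite{ConnesWoods}). Finite absorption lets us choose the steps so that we control the cocycle along every path, with no exceptional null set.

\begin{proof}
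$(\Rightarrow)$ Fix finite sets $D_1 \subseteq D_2 \subseteq \cdots$ with dense union in $K$ and $1 \in D_1$, and a decreasing neighbourhood base $(U_n)_{n \geq 1} \subseteq \cN_K$ of symmetric sets. We choose nonempty finite sets $S_n \subseteq K$ recursively. Put $P_0 := \set{1}$ and $P_n := S_1S_2\cdots S_n$. Given $P_{n-1}$, use finite absorption to pick $S_n$ with
\begin{equation}\label{Eq:Steps}
(P_{n-1}^{-1}D_nP_{n-1})\,S_n \subseteq \Big(\bigcap_{p \in P_{n-1}} p^{-1}U_np\Big) S_n.
\end{equation}
Let $X_n := S_n \times \set{0,1}$, so that $X := \prod_{n \geq 1} X_n$ is a Cantor space. Let $W_n := X_1 \times \dots \times X_n$ be the set of words of length $n$, and write $x|n \in W_n$ for the initial segment of $x \in X$. For $\xi \in X_n$ let $\lambda(\xi) \in S_n$ be its first coordinate, and for a word $w = \xi_1\cdots\xi_n$ put
\[
\lambda(w) := \lambda(\xi_1)\cdots\lambda(\xi_n) \in P_n.
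\]

We claim that for all $v \in W_{n-1}$, $w \in W_n$, and $d \in D_n$ there is $w' \in W_n$ extending $v$ such that
\begin{equation}\label{Eq:Words}
\lambda(w')\lambda(w)^{-1} \in U_nd.
\end{equation}
Indeed, put $p := \lambda(v)$ and write $\lambda(w) = qs$ with $q \in P_{n-1}$ and $s \in S_n$. By \eqref{Eq:Steps} there are $u \in U_n$ and $s' \in S_n$ with $p^{-1}dqs = p^{-1}ups'$, that is, $ps'(qs)^{-1} = u^{-1}d$. So we may take $w'$ to be $v$ followed by the letter $(s',0)$.

We now define the group. Let $\cG := \Homeo(X) \times C(X,K)$ with the product topology and the multiplication
\[
(T,c)(T',c') := (TT',\,(c \circ T')\,c').
\]
This is a Polish group. It acts continuously on $X$ through its first coordinate, and it acts continuously and faithfully on $Z := X \times K$ by
\[
(T,c)(x,k) := (Tx,\,c(x)k).
\]
Each permutation $\sigma \in \Sym(W_n)$ determines an element $g_\sigma \in \cG$ by
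\[
g_\sigma(wy,k) := \big(\sigma(w)y,\ \lambda(\sigma(w))\lambda(w)^{-1}k\big),
\qquad w \in W_n,\ y \in \prod_{i > n} X_i,\ k \in K.
\]
The map $\sigma \mapsto g_\sigma$ is a homomorphism, so its image $F_n$ is a finite subgroup of $\cG$. For $\xi \in X_{n+1}$ we have $\lambda(\sigma(w)\xi)\lambda(w\xi)^{-1} = \lambda(\sigma(w))\lambda(w)^{-1}$. Hence $g_{\sigma \times \mathrm{id}} = g_\sigma$ and $F_n \subseteq F_{n+1}$. Let $G$ be the closure of $\bigcup_n F_n$ in $\cG$. It is an approximately finite Polish group.

We verify the hypotheses of Lemma \ref{Lem:Transitive} for the action of $G$ on $Z$. Let $z = (x,k)$ and $z' = (x',k')$ be any two points. Choose $d_n \in D_n$ with $d_n \to k'k^{-1}$. By \eqref{Eq:Words} there are words $w_n \in W_n$ extending $x'|(n-1)$ such that
\[
t_n := \lambda(w_n)\lambda(x|n)^{-1} \in U_nd_n,
\]
and thus $t_n \to k'k^{-1}$. Let $g_n = (T_n,c_n) \in F_n$ be given by the permutation which exchanges $x|n$ and $w_n$ and fixes all other words. Then $g_nz = (T_nx,t_nk)$, and $T_nx$ agrees with $x'$ in the first $n-1$ letters. Hence $g_nz \to z'$, which shows that every orbit is dense.

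Next let $U \in \cN_G$. There are $m \in \N$ and a symmetric $V \in \cN_K$ such that $U$ contains every $(T,c) \in G$ for which $c(X) \subseteq V$ and $T$ leaves the first $m$ letters of each point unchanged. Suppose the point $z'$ above satisfies
\begin{equation}\label{Eq:Nbhd}
x'|m = x|m \quad\text{and}\quad k' \in Vk.
\end{equation}
For $n > m$ the words $x|n$ and $w_n$ have the same first $m$ letters, so $T_n$ leaves the first $m$ letters of each point unchanged. The function $c_n$ takes its values in $\set{1,t_n,t_n^{-1}}$, which is contained in $V$ for large $n$. Thus $g_n \in U$ for large $n$ and $z' \in \overline{Uz}$. As \eqref{Eq:Nbhd} describes an open neighbourhood of $z$, we obtain $z \in \Int(\overline{Uz})$.

By Lemma \ref{Lem:Transitive} the action of $G$ on $Z$ is transitive, and hence so is its action on $X$. Fix $x_0 \in X$. The map $(T,c) \mapsto c(x_0)$ is a continuous homomorphism from $\Stab(x_0) \leq G$ to $K$. It is surjective, since for every $k \in K$ some element of $G$ sends $(x_0,1)$ to $(x_0,k)$.

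$(\Leftarrow)$ Let $G$ be a Polish group with finite subgroups $F_1 \subseteq F_2 \subseteq \cdots$ whose union is dense. Suppose $G$ acts continuously and transitively on a Cantor space $X$, that $x_0 \in X$, and that $\pi\colon \Stab(x_0) \to K$ is a continuous surjective homomorphism. By Fact \ref{Fact:Sections} there is a continuous $s\colon X \to G$ with $s(x)x_0 = x$ for all $x$. Define a continuous map $c\colon G \times X \to K$ by
\[
c(g,x) := \pi\big(s(gx)^{-1}g\,s(x)\big).
\]
It satisfies $c(g'g,x) = c(g',gx)c(g,x)$. For each $x$ the map $c(\cdot,x)$ is surjective, because $c(s(x)hs(x)^{-1},x) = \pi(h)$ for $h \in \Stab(x_0)$.

Let $E \subseteq K$ be finite and $U \in \cN_K$. For each $k \in E$ the sets
\[
\set{x \in X : k \in Uc(g,x) \text{ for some } g \in F_n}
\]
are open and increase with $n$. They cover $X$ since $\bigcup_n F_n$ is dense. By compactness we can fix $n$ such that this set equals $X$ for all $k \in E$. Put $S := \set{c(g,x_0) : g \in F_n}$. Given $k \in E$ and $g \in F_n$, pick $g' \in F_n$ with $k \in Uc(g',gx_0)$. Then
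\[
kc(g,x_0) \in Uc(g',gx_0)c(g,x_0) = Uc(g'g,x_0) \subseteq US. \qedhere
\]
\end{proof}

\begin{theorem}\label{Thm:Cocompact}
There exist an amenable Polish group $G$ and a closed subgroup $H \leq G$ such that $G/H$ is homeomorphic to the Cantor space and $H$ is not amenable. Moreover, $G$ can be taken to be approximately finite.
\end{theorem}
\begin{proof}
By Proposition \ref{Prop:L0} and Theorem \ref{Thm:Stabilizers}, some approximately finite Polish group $G$ acts continuously and transitively on the Cantor space with a point stabilizer $H$ having $L^0(\F_2)$ as a quotient. The group $G$ is amenable, and $G/H$ is a Cantor space by Fact \ref{Fact:Sections}. By Theorem \ref{Thm:PS} the group $L^0(\F_2)$ is not amenable, and hence neither is $H$.
\end{proof}

Recall that a Polish group is \emph{non-archimedean} if its open subgroups form a neighbourhood base at the identity, or equivalently if it is isomorphic to a closed subgroup of $S_\infty$. If $K$ is non-archimedean, then so is the group $\cG$ in the proof of Theorem \ref{Thm:Stabilizers}. A non-archimedean Polish group which is finitely absorbing and not amenable would therefore give a negative answer to the following.

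\begin{question}\label{Ques:NonArch}
Is every closed cocompact subgroup of an amenable non-archimedean Polish group amenable?
\end{question}

\section{Normal subgroups}

In this section $K$ is a Polish group homeomorphic to some $\R^d$, for example a contractible Lie group. The only use of this assumption is that the Tietze extension theorem holds for $K$-valued maps. We work with the real Banach spaces $c_0 \subseteq \ell^\infty$. For $r \in \N$ let $Q_r := [-r,r]^{\N}$ be the closed ball of radius $r$ in $\ell^\infty$, equipped with the \emph{product} topology. Each $Q_r$ is compact and metrizable.

\begin{defn}
Let $N_K$ be the group of all maps $f\colon \ell^\infty \to K$ whose restriction to every $Q_r$ is continuous, with pointwise multiplication and the topology of uniform convergence on each $Q_r$.
\end{defn}

Restriction identifies $N_K$ with a closed subgroup of $\prod_r C(Q_r,K)$, so $N_K$ is Polish. The additive group $c_0$, with its norm topology, acts on $N_K$ by the automorphisms
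\[
(\tau_af)(y) := f(y-a).
\]
This action is continuous. Indeed, suppose $a_n \to a$ in $c_0$, $f_n \to f$ in $N_K$, and $y_n \to y$ in $Q_r$. Then $y_n - a_n \to y - a$ inside a single $Q_{r'}$, and hence $f_n(y_n - a_n) \to f(y-a)$. We therefore have a Polish group
\[
G_K := N_K \rtimes c_0.
\]
We write its elements as $ft_a$ with $f \in N_K$ and $a \in c_0$, where $t_at_b = t_{a+b}$ and $t_aft_a^{-1} = \tau_af$. We identify $K$ with the subgroup of constant maps in $N_K$. Evaluation at $0$ is a continuous homomorphism $N_K \to K$ which is the identity on $K$.

\subsection{Equations along forests}
To show that $G_K$ is amenable we will solve one equation for each edge of a finite graph, where each equation is only imposed on part of a parameter space. The next lemma says this is possible as long as no parameter sees a cycle. A directed graph is called a \emph{forest} if it has no cycles once orientations are ignored, where loops and pairs of parallel edges count as cycles.

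\begin{lemma}\label{Lem:Forest}
Let $Q$ be a compact metrizable space and consider a finite directed graph with vertex set $\Omega$. For each edge $e$, going from $e^-$ to $e^+$, let $D_e \subseteq Q$ be closed and let $h_e\colon D_e \to K$ be continuous. Suppose that for every $p \in Q$ the edges $e$ with $p \in D_e$ form a forest. Then there are continuous maps $x_\omega\colon Q \to K$, for $\omega \in \Omega$, such that
\[
x_{e^+}(p) = h_e(p)\,x_{e^-}(p) \qquad \text{for every edge } e \text{ and every } p \in D_e.
\]
\end{lemma}
\begin{proof}
We allow paths to traverse edges in either direction. For a path $\gamma$ with successive edges $e_1,\dots,e_n$ put $D_\gamma := D_{e_1} \cap \dots \cap D_{e_n}$ and
\[
h_\gamma(p) := h_{e_n}(p)^{\pm 1}\cdots h_{e_1}(p)^{\pm 1}, \qquad p \in D_\gamma,
\]
where the exponent is $+1$ exactly when the edge is traversed forwards. For a path of length zero, $D_\gamma = Q$ and $h_\gamma = 1$. In a forest, deleting backtracks reduces every path to the unique simple path with the same endpoints. Hence for $p \in D_\gamma$ the value $h_\gamma(p)$ depends only on $p$ and the endpoints of $\gamma$.

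Enumerate $\Omega$ as $\omega_1,\dots,\omega_m$. We define the maps $x_{\omega_1},\dots,x_{\omega_m}$ in turn, keeping the identity
\begin{equation}\label{Eq:Transport}
x_\eta(p) = h_\gamma(p)\,x_\omega(p)
\end{equation}
valid whenever $x_\omega$ and $x_\eta$ have been defined, $\gamma$ is a path from $\omega$ to $\eta$, and $p \in D_\gamma$. The intermediate vertices of $\gamma$ are unrestricted.

Suppose $x_{\omega_i}$ is defined for all $i < j$. For each simple path $\gamma$ from some $\omega_i$ with $i < j$ to $\omega_j$, consider the continuous map $h_\gamma x_{\omega_i}$ on the closed set $D_\gamma$. Let $\gamma$ and $\gamma'$ be two such paths, starting at $\omega_i$ and $\omega_{i'}$, and let $p \in D_\gamma \cap D_{\gamma'}$. Applying \eqref{Eq:Transport} to $\gamma$ followed by the reverse of $\gamma'$ gives
\[
x_{\omega_{i'}}(p) = h_{\gamma'}(p)^{-1}h_\gamma(p)\,x_{\omega_i}(p).
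\]
So these finitely many maps agree on overlaps and define a continuous map on a closed, possibly empty, subset of $Q$. Let $x_{\omega_j}$ be any continuous extension to $Q$. By the first paragraph \eqref{Eq:Transport} remains valid. Once all the maps are defined, the conclusion is \eqref{Eq:Transport} for paths of length one.
\end{proof}

\subsection{Almost invariant families}
We now produce finite families in $G_K$ which are almost invariant under $N_K$, in the matching sense of Schneider and Thom \cite{ST}. As in Pestov's work on the isometry group of the Urysohn space \cite{Pestov2007}, the finite models come from residual finiteness of free groups. We place a finite Cayley graph in $c_0$ so that its edges are short while all of its cycles have large diameter.

\begin{prop}\label{Prop:Folner}
Let $E \subseteq N_K$ be finite and let $U \in \cN_{G_K}$. Then there are a finite group $\Omega$, elements $s_f \in \Omega$ for $f \in E$, and elements $g_\omega \in G_K$ for $\omega \in \Omega$ such that
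\[
fg_\omega \in Ug_{s_f\omega} \qquad \text{for all } f \in E \text{ and } \omega \in \Omega.
\]
\end{prop}
\begin{proof}
Choose $r \in \N$ and $\delta > 0$ such that $ut_a \in U$ whenever $u \in N_K$ is equal to $1$ on $Q_r$ and $\|a\| \leq \delta$. Fix an integer $R \geq 2r/\delta + 1$. Since the free group on the set $E$ is residually finite, there is a finite group $\Omega$ generated by elements $(s_f)_{f \in E}$ which satisfy no nontrivial reduced relation of length at most $2R+1$. Consider the Cayley graph which has an edge $(\omega,f)$ from $\omega$ to $s_f\omega$ for all $\omega \in \Omega$ and $f \in E$, and let $d$ be its path metric. This graph has no cycle of length at most $2R+1$, so the subgraph induced on any closed ball of radius $R$ is a tree.

Identify $\Omega$ with a finite set of coordinates, and let $a_\omega \in c_0$ be the vector with entry $\delta d(\omega,\zeta)$ at each $\zeta \in \Omega$ and entry $0$ elsewhere. By the triangle inequality,
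\begin{equation}\label{Eq:Embedding}
\|a_\omega - a_\eta\| = \delta d(\omega,\eta) \qquad \text{for all } \omega,\eta \in \Omega.
\end{equation}
Pick an integer $l \geq r + \max_\omega\|a_\omega\|$. For an edge $e = (\omega,f)$ put
\[
D_e := Q_r - a_\omega \subseteq Q_l, \qquad h_e(p) := f(p + a_\omega).
\]
Then $D_e$ is closed in $Q_l$ and $h_e$ is continuous on $D_e$. Suppose $p \in D_{(\omega,f)}$. If also $p \in D_{(\eta,f')}$, then $\|a_\omega - a_\eta\| \leq 2r$, so $d(\omega,\eta) \leq R-1$ by \eqref{Eq:Embedding}. Thus every edge $e$ with $p \in D_e$ has both endpoints within distance $R$ of $\omega$, and these edges form a forest.

Lemma \ref{Lem:Forest} now gives continuous maps $x_\omega\colon Q_l \to K$ such that
\begin{equation}\label{Eq:Gauge}
x_{s_f\omega}(y - a_\omega) = f(y)\,x_\omega(y - a_\omega) \qquad \text{for all } f \in E,\ \omega \in \Omega,\ y \in Q_r.
\end{equation}
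Composing with the coordinatewise truncation $\ell^\infty \to Q_l$, we extend each $x_\omega$ to an element of $N_K$. Put $g_\omega := t_{a_\omega}x_\omega$. Given $f \in E$ and $\omega \in \Omega$, write $\eta := s_f\omega$. Then
\[
fg_\omega g_\eta^{-1} = f\,t_{a_\omega}\,x_\omega x_\eta^{-1}\,t_{-a_\eta} = u\,t_{a_\omega - a_\eta},
\qquad \text{where } u := f\cdot\tau_{a_\omega}(x_\omega x_\eta^{-1}).
\]
For $y \in Q_r$ we have $u(y) = f(y)\,x_\omega(y - a_\omega)\,x_\eta(y - a_\omega)^{-1} = 1$ by \eqref{Eq:Gauge}. Moreover, $\|a_\omega - a_\eta\| \leq \delta$ by \eqref{Eq:Embedding}. Therefore $fg_\omega g_\eta^{-1} \in U$.
\end{proof}

\begin{theorem}\label{Thm:Gauge}
If $K$ is a Polish group homeomorphic to $\R^d$, then $G_K$ is amenable.
\end{theorem}
\begin{proof}
Let $X$ be a $G_K$-flow and fix $x \in X$. For finite $E \subseteq N_K$ and $U \in \cN_{G_K}$, take the data given by Proposition \ref{Prop:Folner} and let $\mu_{E,U}$ be the average of the point masses at $g_\omega x$ over $\omega \in \Omega$. For $f \in E$ the map $\omega \mapsto s_f\omega$ is a permutation of $\Omega$. Hence for every $\phi \in C(X)$ we have
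\[
\left|\int \phi(fy)\,d\mu_{E,U}(y) - \int \phi(y)\,d\mu_{E,U}(y)\right| \leq \sup_{g \in U}\,\sup_{y \in X}|\phi(gy) - \phi(y)|.
\]
Since $X$ is compact, the right side tends to $0$ as $U$ shrinks. So any weak$^*$ cluster point of the net $(\mu_{E,U})$ is $N_K$-invariant.

The $N_K$-invariant probability measures on $X$ thus form a nonempty compact convex set. It is preserved by $c_0$ because $N_K$ is normal. By the Markov--Kakutani theorem it contains a point fixed by $c_0$, and this measure is $G_K$-invariant.
\end{proof}

\subsection{The commutator subgroup}

\begin{theorem}\label{Thm:Normal}
There exists an extremely amenable Polish group $G$ whose closed commutator subgroup $\overline{[G,G]}$ is not amenable.
\end{theorem}
\begin{proof}
Let $K$ be the universal covering group of $\SL_2(\R)$. It is homeomorphic to $\R^3$, and it is equal to its commutator subgroup since it is a connected semisimple Lie group. It is not amenable, as its action on the real projective line preserves no probability measure.

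Put $G := L^0(G_K)$. This Polish group is extremely amenable by Theorems \ref{Thm:Gauge} and \ref{Thm:PS}. We claim that
\[
L^0(K) \subseteq G' \subseteq L^0(N_K).
\]
The second inclusion holds because $L^0(N_K)$ is the kernel of the continuous homomorphism from $G$ to the abelian group $L^0(c_0)$. For the first, every element of $K$ is a product of commutators, so the same is true of every element of $L^0(K)$ with finite range, and these elements are dense in $L^0(K)$.

Evaluation at $0$ induces a continuous homomorphism $L^0(N_K) \to L^0(K)$ which is the identity on $L^0(K)$. It therefore maps $G'$ onto $L^0(K)$. The latter group is not amenable by Theorem \ref{Thm:PS}, so $G'$ is not amenable.
\end{proof}

If one only wants $G$ to be amenable, then the passage to $L^0$ is unnecessary. For the same $K$ we have $K \subseteq G_K' \subseteq N_K$, so both $G_K'$ and $N_K$ are non-amenable closed normal subgroups of the amenable group $G_K$.

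Amenability of a Polish group is often proved by exhibiting a dense increasing union of compact subgroups, or a dense subgroup which is amenable as a discrete group. The next corollary shows that the above groups admit neither.

\begin{cor}
If $G$ is as in Theorem \ref{Thm:Normal}, then every dense subgroup of $G$ has a finitely generated subgroup whose closure is not amenable.
\end{cor}
\begin{proof}
If $\Gamma \leq G$ is dense, then $[\Gamma,\Gamma]$ is dense in $G'$ by continuity of the commutator map. The closures of the finitely generated subgroups of $[\Gamma,\Gamma]$ form a directed family with dense union in $G'$. By Fact \ref{Fact:Perm} they cannot all be amenable.
\end{proof}

\section{Variants of amenability}

\subsection{Malliavin--Malliavin amenability}

\begin{defn}[\cite{PS}]
A topological group $G$ is \emph{M--M amenable} if there are a dense subgroup $\Gamma \leq G$ and a mean on the bounded real Borel functions on $G$ which is invariant under left translation by $\Gamma$.
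\end{defn}

Such a group is amenable. Indeed, pushing the mean forward along an orbit map of a $G$-flow gives a probability measure which is $\Gamma$-invariant, and hence $G$-invariant. The next proof adapts the transversal argument of \cite[Example 3.1]{PS} from countable groups to Polish groups.

\begin{prop}\label{Prop:MMPerm}
If $G$ is an M--M amenable Polish group, then $G'$, all open subgroups of $G$, and all quotients of $G$ are M--M amenable.
\end{prop}
\begin{proof}
Let the mean $m$ and the dense subgroup $\Gamma$ witness that $G$ is M--M amenable. For a quotient of $G$ we use the image of $m$ and the image of $\Gamma$.

For the other two statements we show that the closure $M$ of any subgroup $\Delta \leq \Gamma$ is M--M amenable. Let $s$ be as in Fact \ref{Fact:Sections}(3) and put $\theta(g) := gs(g)^{-1}$. Then $\theta\colon G \to M$ is Borel and $\theta(hg) = h\theta(g)$ for all $h \in M$ and $g \in G$. Hence $\phi \mapsto m(\phi \circ \theta)$ is a $\Delta$-invariant mean on the bounded Borel functions on $M$, as required. It remains to note that $G'$ is the closure of $[\Gamma,\Gamma]$, and that an open subgroup $V \leq G$ is the closure of $\Gamma \cap V$.
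\end{proof}

\begin{theorem}\label{Thm:MM}
There exists an extremely amenable Polish group which is not M--M amenable.
\end{theorem}
\begin{proof}
Let $G$ be as in Theorem \ref{Thm:Normal}. If $G$ were M--M amenable, then $G'$ would be M--M amenable by Proposition \ref{Prop:MMPerm}, and hence amenable.
\end{proof}

\subsection{Skew-amenability}
A function $\phi\colon G \to \R$ is \emph{left uniformly continuous} if for every $\varepsilon > 0$ there is $V \in \cN_G$ with $|\phi(gv) - \phi(g)| < \varepsilon$ for all $g \in G$ and $v \in V$.

\begin{defn}[\cite{Pestov2020}]
A topological group is \emph{skew-amenable} if its bounded left uniformly continuous functions carry a left invariant mean.
\end{defn}

Skew-amenability passes to quotients \cite[Lemma 6.2]{JS}. Our examples are a topological version of the ascending HNN extensions which Monod and Popa \cite{MonodPopa} and Pestov \cite{Pestov2003} used in the study of co-amenability.

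Given any Polish group $K$, let $A_K$ be the group of all sequences $(k_n)_{n \in \Z}$ in $K$ with $k_n \to 1$ as $n \to -\infty$. We give it the group topology in which the sets
\[
\set{k \in A_K : k_n \in V \text{ for all } n \leq m}, \qquad V \in \cN_K,\ m \in \Z,
\]
form a neighbourhood base at the identity. Then $A_K$ is Polish, being the product of $K^{\N}$ with a closed subgroup of the group of continuous $K$-valued maps on a convergent sequence. The shift $\alpha(k)_n := k_{n-1}$ is a topological automorphism of $A_K$, and $\alpha^j(k) \to 1$ as $j \to +\infty$ for every $k \in A_K$. Let
\[
J_K := A_K \rtimes \Z,
\]
where the generator $t$ of $\Z$ satisfies $tkt^{-1} = \alpha(k)$.

\begin{prop}\label{Prop:Skew}
Let $K$ be a Polish group.
\begin{enumerate}
\item $J_K$ is skew-amenable.
\item $J_K$ is amenable if and only if $K$ is amenable.
\item If $J_K$ is M--M amenable, then so is $K$.
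\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix a nonprincipal ultrafilter $\mathcal{U}$ on $\N$. For a bounded left uniformly continuous function $\phi$ on $J_K$ put
\[
m(\phi) := \lim_{n \to \mathcal{U}} \frac{1}{n}\sum_{j=1}^n \phi(t^{-j}).
\]
This mean is invariant under left translation by $t$. For $k \in A_K$ we have $kt^{-j} = t^{-j}\alpha^j(k)$, so $\phi(kt^{-j}) - \phi(t^{-j}) \to 0$ as $j \to \infty$. Hence $m$ is also invariant under left translation by $k$.

(2) $(\Rightarrow)$ The subgroup $A_K$ is open in $J_K$ and has $K$ as a quotient, so Fact \ref{Fact:Perm} applies.

$(\Leftarrow)$ The finitely supported sequences form a dense subgroup of $A_K$ which is an increasing union of finite powers of $K$. By Fact \ref{Fact:Perm} the group $A_K$ is amenable, and hence so is $J_K$.

(3) Argue as in the forward direction of (2), using Proposition \ref{Prop:MMPerm}.
\end{proof}

\begin{theorem}\label{Thm:Independence}
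Every combination of amenability, skew-amenability, M--M amenability, and their negations is realized by a Polish group, except for the combinations in which the group is M--M amenable and not amenable.
\end{theorem}
\begin{proof}
Let $G$ be as in Theorem \ref{Thm:MM}. The group $S_\infty$ is M--M amenable and not skew-amenable (see \cite[Sections 1 and 3]{PS}). For discrete groups the three properties coincide. Using Fact \ref{Fact:Perm}, Propositions \ref{Prop:MMPerm} and \ref{Prop:Skew}, and the fact that skew-amenability passes to quotients, we obtain the six required examples.
\[
\begin{array}{c|ccc}
 & \text{amenable} & \text{skew-amenable} & \text{M--M amenable}\\ \hline
\Z & \text{yes} & \text{yes} & \text{yes}\\
S_\infty & \text{yes} & \text{no} & \text{yes}\\
J_G & \text{yes} & \text{yes} & \text{no}\\
G \times S_\infty & \text{yes} & \text{no} & \text{no}\\
J_{\F_2} & \text{no} & \text{yes} & \text{no}\\
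\F_2 & \text{no} & \text{no} & \text{no}
\end{array}
\]
\end{proof}

\end{document}
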